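\documentclass{amsart}
\usepackage{amssymb,esint}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\A{{\boldsymbol{A}}}
\newcommand\B{{\boldsymbol{B}}}
\newcommand\kk{{\boldsymbol{k}}}
\newcommand\bb{{\boldsymbol{b}}}
\newcommand\1{\mathbf{1}}
\newcommand\M{\mathcal{M}}
\newcommand\U{\mathcal{U}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\tr{tr}

\begin{document}

\title[Optimal perturbation of well posedness]{Optimal perturbation of well posedness for higher order elliptic systems with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Dirichlet and Neumann problems with Besov boundary data for elliptic systems of any even order. Barton showed that well posedness is stable under perturbations of the coefficients that are small in $L^\infty$.

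We show that, if solutions agree with energy solutions, then the perturbation need only be small on average over scales. It may be large at infinitely many scales. This size condition is optimal, and agreement with energy solutions cannot be omitted. Without that agreement, smallness in a weak sense on each Whitney cube suffices.

We also characterize the exponents for which the energy solution operator is bounded, both by the boundary growth of solutions and by blow-ups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the Dirichlet and Neumann problems for systems
\[(L_\A u)_j=\sum_{k=1}^N\sum_{|\alpha|=|\beta|=m}\partial^\alpha(A^{jk}_{\alpha\beta}\,\partial^\beta u_k)\]
with bounded measurable complex coefficients that satisfy a G\aa rding inequality. We ask how much $\A$ may be changed before well posedness is lost. The domain $\Omega\subset\R^d$, $d\geq2$, is either a bounded Lipschitz domain with connected boundary or the domain above a Lipschitz graph.

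\subsection{Function spaces and the history of the problem}

Let $\delta(y)=\dist(y,\partial\Omega)$. Call $(p,s)$ \emph{admissible} if $0<s<1$ and $\frac{d-1}{d-1+s}<p\leq\infty$. The space $L^{p,s}_{av}(\Omega)$ of Barton and Mayboroda \cite{BM16} has the quasi-norm
\[\|H\|_{p,s}=\Bigl\|\delta(y)^{1-s-1/p}\Bigl(\fint_{B(y,\delta(y)/2)}|H|^2\Bigr)^{1/2}\Bigr\|_{L^p(\Omega,dy)}.\]
Given $H$ in this space, we seek a solution to $L_\A u=\Div_mH$ with $\nabla^mu$ in the same space. We prescribe either Dirichlet data of Besov smoothness $s$ or Neumann data of smoothness $s-1$. By \cite[Lemma~4.1]{Bar}, it is enough to treat zero boundary data. ``The problem'' will mean either of the two problems, and our results hold for each separately.

If $(p,s)=(2,1/2)$, the space is $L^2(\Omega)$ and the Lax--Milgram lemma gives a unique \emph{energy solution}. The problem is \emph{compatibly well posed} at $(p,s)$ if it is well posed and its solution is the energy solution whenever $H$ also lies in $L^2(\Omega)$.

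Ranges of well posedness are known for $VMO$ coefficients \cite{MMS10,Bar17} and for real coefficients independent of the vertical variable \cite{BM16}. They are also known for the Dirichlet problem for general real second order equations, in much rougher domains \cite{BMP26a,BMP26b}.

For general systems, Barton proved two theorems. The Neumann problem is well posed near $(2,1/2)$ \cite[Theorem~1.15]{Bar}. If $p<\infty$ and either problem for $\A$ is well posed with constant $C_0$, then it is well posed for $\B$ provided $\|\A-\B\|_{L^\infty}<1/(CC_0)$ \cite[Theorem~1.16]{Bar}.

\subsection{The main results}

All coefficients are assumed elliptic in the sense of Section~\ref{sec:dfn}, where the standard parameters are also listed.

For a bounded function $\mu$, let $\|\mu\|_{\log}$ be the infimum of all $\varepsilon>0$ for which there is a $\beta<\infty$ with
\begin{equation}\label{eqn:log}
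\int_{\Omega\cap\{r<|y-x|<R\}}\frac{|\mu(y)|}{|y-x|^d}\,dy\leq\varepsilon\log\frac Rr+\beta
\quad\text{for all }x\in\partial\Omega,\ 0<r<R.
\end{equation}

\begin{thm}\label{thm:log}
Let $(p,s)$ be admissible, and let the problem for $\A$ be compatibly well posed at $(p,s)$ with constant $C_0$. There is an $\varepsilon>0$, depending only on $C_0$ and the standard parameters, with the following property. If $\mu=\A-\B$ satisfies \eqref{eqn:log} for some finite $\beta$, then the problem for $\B$ is compatibly well posed at $(p,s)$. Its constant depends only on $\beta$, $C_0$ and the standard parameters.

In particular, if $\|\A-\B\|_{\log}=0$, then the problems for $\A$ and $\B$ are compatibly well posed for exactly the same admissible pairs.
\end{thm}

We have $\|\mu\|_{\log}\leq C\|\mu\|_{L^\infty}$, but $\|\mu\|_{\log}$ vanishes for many large perturbations. For example, $\B$ may differ arbitrarily from $\A$ in all of the layers $\{2^{-j^2}<\delta<2^{1-j^2}\}$, $j\geq1$, as long as it remains elliptic. In a bounded domain, only the values of $\mu$ near the boundary matter.

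The next theorem shows that the size condition is optimal, for every $m$, $N$ and $d$, and that compatibility is needed.

\begin{thm}\label{thm:sharp}
\textup{(a)} Let $\Omega=\R^d_+$, let $\A$ be constant, and let $\mu:\Omega\to[0,1]$ be measurable. The problem for $\A$ is compatibly well posed for all admissible $(p,s)$. The same is true for every elliptic $\B$ with $|\A-\B|\leq\mu$ in $\Omega$ if and only if $\|\mu\|_{\log}=0$.

\textup{(b)} Let $\Omega\subset\R^2$ be a sector of opening $3\pi/2$, let $p=\infty$, and let $2/3<s<1$. The Dirichlet problem for the Laplacian is well posed. It is ill posed for some elliptic $\B$ that equals the identity outside a compact subset of $\Omega$.
\end{thm}

Without compatibility we ask for smallness at every scale, but only in a weak sense. Let $\G_k$ be the family obtained by dividing each Whitney cube of $\Omega$ into $2^{kd}$ equal cubes.

\begin{thm}\label{thm:weak}
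Let $(p,s)$ be admissible. There are $k_0$ and $C_1$, depending only on the standard parameters, with the following property. Let the problem for $\A$ be well posed at $(p,s)$ with constant $C_0\geq1$. Let $k\geq k_0$ and $\varepsilon\leq1/(C_1C_0)$. Suppose that for every $Q\in\G_k$,
\begin{equation}\label{eqn:weak}
|\langle\nabla^mv,(\A-\B)\nabla^mu\rangle_Q|\leq\varepsilon\|\nabla^mu\|_{L^2(2Q)}\|\nabla^mv\|_{L^2(2Q)}
\end{equation}
whenever $L_\A u=L_{\B^*}v=0$ or $L_\B u=L_{\A^*}v=0$ in $2Q$. Then the problem for $\B$ is well posed at $(p,s)$ with constant $C_1C_0$.
\end{thm}

The bound \eqref{eqn:weak} holds with $\varepsilon=\|\A-\B\|_{L^\infty}$. Thus, for our domains and for elliptic coefficients, Theorem~\ref{thm:weak} contains Barton's theorem and extends it to $p=\infty$. (Our $C_1$, unlike hers, depends on the ellipticity constants.) By Lemma~\ref{lem:RH} and H\"older's inequality, \eqref{eqn:weak} also holds with $\varepsilon=C(\fint_Q|\A-\B|)^\alpha$ for some $\alpha>0$. It can hold with small $\varepsilon$ when $\B$ oscillates rapidly and homogenizes to $\A$; see Section~\ref{sec:blowup}.

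Theorem~\ref{thm:log} rests on a description of the whole range of exponents. In Section~\ref{sec:dfn} we define a number $\kappa_p(\A)\geq0$. It measures how fast the $L^p$ means of $\nabla^mu$ can grow toward the boundary, when $u$ is a local solution with zero boundary data. As in \cite{Bar}, set
\[\frac1{p'}=\max\Bigl(0,1-\frac1p\Bigr),\qquad s'=1-s+(d-1)\max\Bigl(0,\frac1p-1\Bigr).\]

\begin{thm}\label{thm:range}
Let $(p,s)$ be admissible. The problem for $\A$ is compatibly well posed at $(p,s)$ if and only if
\[\kappa_p(\A)<1-s\qquad\text{and}\qquad\kappa_{p'}(\A^*)<1-s'.\]
\end{thm}

For $p\geq1$ the condition reads $\kappa_{p'}(\A^*)<s<1-\kappa_p(\A)$. Since $\kappa_p$ is continuous in $1/p$, the range is relatively open in the admissible part of the $(s,1/p)$-plane. This extends \cite[Theorem~1.15]{Bar} from $(p,s)=(2,1/2)$ to every point of the range.

In a bounded domain there is also a qualitative criterion. A \emph{blow-up} of $(\Omega,\A)$ is a limit of $((\Omega-x_n)/r_n,\A(x_n+r_n\,\cdot\,))$ with $x_n\in\partial\Omega$ and $r_n\to0$. The coefficients converge in the sense of homogenization; see Section~\ref{sec:blowup}.

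\begin{thm}\label{thm:blowup}
Let $\Omega$ be bounded and let $(p,s)$ be admissible. The problem for $(\Omega,\A)$ is compatibly well posed at $(p,s)$ if and only if the problem for every blow-up is. No uniformity over the blow-ups is required.
\end{thm}

\subsection{Historical remarks on perturbation}

For $L^p$ boundary data, perturbations that vary in all directions are usually subject to a Carleson condition; see \cite{FKP91,AA11} and the recent work of Feneuil and Li \cite{FL26}. Small Carleson norm implies small $L^\infty$ norm.

Smallness in mean at every scale goes back to Caffarelli and Peral \cite{CP98}. The closest predecessors of Theorem~\ref{thm:range} are due to Shen \cite{She05,She20}. He characterized $W^{1,p}$ and weighted $W^{1,2}$ estimates for second order Dirichlet problems by inequalities for local solutions, and applied this to $VMO$ and periodic coefficients. The numbers $\kappa_p$ are modeled on the integral means spectrum of conformal maps.

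Condition \eqref{eqn:log} is an analogue of the integrally small perturbations in the stability theory of ordinary differential equations \cite{DK74}. Similar integrals appear in the asymptotic formula of Kozlov and Maz'ya \cite{KM03}, for coefficients of small oscillation near one boundary point. Our proof of Theorem~\ref{thm:sharp}(a) derives a simple formula of their type.

Section~\ref{sec:blowup} uses H-convergence \cite{MT97,ZKON79} and the compactness method of Avellaneda and Lin \cite{AL87}. Theorem~\ref{thm:blowup} resembles the limit operator theorem of Lindner and Seidel \cite{LS14}. Homogenization on Whitney cubes was used to study elliptic measure in \cite{DGMQ25}.

\subsection{New well posedness results}

\begin{cor}\label{cor:VMO}
Let $\Omega$ be bounded. Suppose that the mean oscillation of $\A$ over $B(y,\delta(y)/2)$ tends to zero as $\delta(y)\to0$, and that $\|\A-\B\|_{\log}=0$.

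\textup{(a)} If $\Omega$ is $C^1$, then the Dirichlet and Neumann problems for $\B$ are compatibly well posed for all admissible $(p,s)$.

\textup{(b)} If $m=N=1$ and $\A$ is real symmetric, then there is an $\eta>0$ such that both problems for $\B$ are compatibly well posed for all admissible $(p,s)$ with
\[\frac{s-\eta}2<\frac1p<\min\Bigl(\frac{1+s+\eta}2,\frac{d-2+s+\eta}{d-1}\Bigr).\]
\end{cor}

For $\B=\A\in VMO$, the Dirichlet case of (a) is in \cite{MMS10,Bar17}. Parts of (b) are known for Dini-type coefficients \cite{MT06} and for $VMO$ coefficients \cite{She05,She20}.

\subsection{Outline of the paper}

Section~\ref{sec:dfn} fixes notation and Section~\ref{sec:prelim} collects preliminary estimates. Theorem~\ref{thm:range} is proved in Section~\ref{sec:range}, and Theorems~\ref{thm:log} and~\ref{thm:sharp} in Section~\ref{sec:log}. Section~\ref{sec:weak} contains the proof of Theorem~\ref{thm:weak}. Section~\ref{sec:blowup} contains those of Theorem~\ref{thm:blowup} and Corollary~\ref{cor:VMO}.

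\section{Definitions}\label{sec:dfn}

An \emph{array} is a function with complex components indexed by $(j,\alpha)$, where $1\leq j\leq N$ and $|\alpha|=m$. Arrays on $\Omega$ are extended by zero. The inner product in $L^2(E)$ is $\langle\cdot,\cdot\rangle_E$, and we omit $E$ if $E=\Omega$. We write $W^q_m$ for Sobolev spaces and $\mathring W^q_m$ for the closure of $C_0^\infty$. The equation $L_\A u=\Div_mH$ in $O$ means that $\langle\nabla^m\varphi,\A\nabla^mu-H\rangle_O=0$ for all $\varphi\in C^\infty_0(O)$.

Coefficients $\A$ on $\R^d$ are \emph{elliptic} if, for some $\lambda,\Lambda>0$,
\[\|\A\|_{L^\infty}\leq\Lambda,\qquad\re\langle\nabla^m\varphi,\A\nabla^m\varphi\rangle_{\R^d}\geq\lambda\|\nabla^m\varphi\|^2_{L^2(\R^d)}\quad\text{for }\varphi\in C_0^\infty(\R^d).\]
For the Neumann problem we also require the second inequality with both integrals taken over $\Omega$.

The \emph{standard parameters} are $d$, $m$, $N$, $p$, $s$, the Lipschitz character of $\Omega$, and the constants $\lambda$, $\Lambda$ of all coefficients involved. Constants $C$ and $c$ depend only on these unless we say otherwise.

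A \emph{test function} is an element of $C^\infty_0(\Omega)$ in the Dirichlet case and of $C^\infty_0(\R^d)$ in the Neumann case. Let $\F$ be the set of $F\in L^1_{loc}(\overline\Omega)$ with $\langle\nabla^m\varphi,F\rangle=0$ for all test functions. Let $\U$ be the set of arrays $\nabla^mu\in L^1_{loc}(\overline\Omega)$. In the Dirichlet case we require here that the zero extension of $u$ lie in $W^1_{m,loc}(\R^d)$. Both spaces are closed in $L^1_{loc}(\overline\Omega)$. The problem with zero boundary data is
\begin{equation}\label{eqn:problem}
U\in\U\cap L^{p,s}_{av}(\Omega),\qquad\A U-H\in\F.
\end{equation}
It is \emph{well posed with constant $C_0$} if for each $H\in L^{p,s}_{av}(\Omega)$ there is exactly one solution, and $\|U\|_{p,s}\leq C_0\|H\|_{p,s}$.

The $m$th gradients of test functions are dense in $\U\cap L^2(\Omega)$. For $H\in L^2(\Omega)$, let $TH=T_\A H\in\U\cap L^2(\Omega)$ be the energy solution. Then $T$ is bounded on $L^2(\Omega)$ and $T^*=T_{\A^*}$.

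Let $O$ be an open ball or cube. An array $U=\nabla^mu\in L^2(\Omega\cap O)$ is \emph{null in $O$} if $\langle\nabla^m\varphi,\A U\rangle=0$ for all test functions supported in $O$. In the Dirichlet case we also require that the zero extension of $u$ lie in $W^2_{m,loc}(O)$. For example, $TH$ is null in $O$ if $H=0$ in $O$.

Let $r_\Omega=\infty$ for a graph domain. For a bounded domain, let $r_\Omega\approx\diam\Omega$ be so small that $\Omega$ agrees with a graph domain in $B(x,10r_\Omega)$ for each $x\in\partial\Omega$. For $x\in\partial\Omega$, $0<r<r_\Omega$ and $0<\theta\leq1/2$, put $\Delta(x,r)=\partial\Omega\cap\overline{B(x,r)}$ and
\[\M(U;x,r)=r^{-d/2}\|U\|_{L^2(B(x,2r))},\]
\[\Theta_p(x,r,\theta)=\sup\frac{\theta^{(d-1)/p}\,\|(\M(U;y,\theta r))_{y\in Y}\|_{\ell^p}}{\M(U;x,r)}.\]
The supremum is over all nonzero $U$ null in $B(x,2r)$ and all $\theta r$-separated sets $Y\subset\Delta(x,r)$. (A set is $t$-separated if distinct points are at distance at least $t$.) Finally, $\kappa_p(\A)$ is the infimum of all $\kappa>0$ for which there is a $K$ with
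\begin{equation}\label{eqn:growth}
\Theta_p(x,r,\theta)\leq K\theta^{-\kappa}\qquad\text{for all }x,\ r,\ \theta.
\end{equation}
Since $\#Y\leq C\theta^{1-d}$, we have $\kappa_q\leq\kappa_p\leq\kappa_q+(d-1)(1/q-1/p)$ whenever $q\leq p$.

\section{Properties of function spaces and of null solutions}\label{sec:prelim}

\subsection{Function spaces}

Let $\G=\G_0$ be the grid of maximal dyadic cubes $Q\subset\Omega$ with $\dist(Q,\partial\Omega)\geq10\diam Q$. By \cite[formula~(3.1)]{Bar},
\begin{equation}\label{eqn:whitney}
\|H\|_{p,s}\approx\bigl\|(\ell(Q)^a\|H\|_{L^2(Q)})_{Q\in\G}\bigr\|_{\ell^p},\qquad a=\frac{d-1}p+1-s-\frac d2.
\end{equation}
The pair $(p',s')$ is admissible, and its exponent is $-a$. Hence
\begin{equation}\label{eqn:dual}
\|V\|_{p',s'}\approx\sup_H|\langle V,H\rangle|/\|H\|_{p,s},
\end{equation}
where it suffices to take $H$ compactly supported in $\Omega$. By \cite[Lemmas~3.4 and~3.6]{Bar}, if $(p,s)$ is admissible and $x\in\partial\Omega$, then
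\begin{equation}\label{eqn:L1}
\|H\|_{L^1(B(x,r))}\leq Cr^{d/2-a}\|H\|_{p,s},\qquad\|\1_{B(x,r)}\|_{p,s}\leq Cr^{d/2+a}.
\end{equation}
Fix $\tau>0$ such that $(p,s-\tau)$ is admissible. The first bound, applied to that pair, gives
\begin{equation}\label{eqn:L1:tau}
\|H\|_{L^1(B(x,r))}\leq Cr^{d/2-a}\|(\delta/r)^\tau\1_{B(x,r)}H\|_{p,s}.
\end{equation}

\begin{lem}\label{lem:compatible}
\textup{(a)} Suppose that \eqref{eqn:problem} has a solution with $\|U\|_{p,s}\leq C_0\|H\|_{p,s}$ for each $H\in L^2(\Omega)$ compactly supported in $\Omega$. Then it has one for each $H\in L^{p,s}_{av}(\Omega)$.

\textup{(b)} The problem is compatibly well posed with constant $C_0$ if and only if
\begin{equation}\label{eqn:T}
\|TH\|_{p,s}\leq C_0\|H\|_{p,s}
\end{equation}
for all such compactly supported $H$. In that case \eqref{eqn:T} holds for all $H\in L^2(\Omega)$, and so does $\|T^*H\|_{p',s'}\leq CC_0\|H\|_{p',s'}$.
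\end{lem}

\begin{proof}
(a) Restrict $H$ to compact sets that exhaust $\Omega$, and solve. A subsequence of the solutions converges weakly in $L^2_{loc}(\Omega)$, and the limit obeys the bound by Fatou's lemma. By \eqref{eqn:L1:tau}, the $L^1$ norms of the solutions on $B(x,r)\cap\{\delta<t\}$ tend to zero uniformly as $t\to0$. So the subsequence converges weakly in each $L^1(B(x,r))$, and the limit is a solution.

(b) Necessity is clear. Conversely, \eqref{eqn:T} extends to $L^2(\Omega)$ by truncation, and gives the bound on $T^*$ by \eqref{eqn:dual}. By (a), solutions exist for $\A$ at $(p,s)$ and for $\A^*$ at $(p',s')$. By \cite[Theorem~4.7]{Bar}, existence for $\A^*$ at $(p',s')$ implies uniqueness for $\A$ at $(p,s)$.
\end{proof}

\subsection{Null solutions}

Let $K_0$ be a large constant, let $x\in\partial\Omega$, and let $K_0\varrho<r_\Omega$. Let $(D,D')$ be either
\[\bigl(B(x,2\varrho),\ B(x,K_0\varrho)\bigr)\quad\text{or}\quad\bigl(B(x,2\varrho)\setminus B(x,\varrho),\ B(x,K_0\varrho)\setminus B(x,\varrho/K_0)\bigr).\]
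A bi-Lipschitz image of a half ball or half annulus lies between $\Omega\cap D$ and $\Omega\cap D'$. By the Sobolev--Poincar\'e inequality there, for each $u$ there is a polynomial $P$ of degree less than $m$ with
\begin{equation}\label{eqn:poincare}
\sum_{j<m}\varrho^{j-m}\|\nabla^j(u-P)\|_{L^2(\Omega\cap D)}\leq\frac C\varrho\|\nabla^mu\|_{L^{2d/(d+2)}(\Omega\cap D')}\leq C\|\nabla^mu\|_{L^2(\Omega\cap D')}.
\end{equation}
If $u$ has zero Dirichlet data, we take $P=0$.

The next lemma is the usual Meyers estimate; compare \cite{Bar16}.

\begin{lem}\label{lem:RH}
There is a $q>2$ such that, if $y\in\R^d$, $t<r_\Omega$, and $U$ is null in $B(y,2t)$, then
\[\Bigl(\fint_{B(y,t)}|U|^q\Bigr)^{1/q}\leq C\fint_{B(y,2t)}|U|.\]
\end{lem}

\begin{proof}
Consider a boundary ball with $B(x,K_0\varrho)\subset B(y,2t)$ and $K_0\varrho<r_\Omega$. Let $\eta\in C^\infty_0(B(x,2\varrho))$ be a standard cutoff equal to $1$ on $B(x,\varrho)$. Test the equation with $\eta^{2m}(u-P)$ and apply the G\aa rding inequality to $\eta^m(u-P)$. If $S$ is the left side of \eqref{eqn:poincare}, this gives $\|\eta^mU\|_{L^2}^2\leq CS(S+\|\eta^mU\|_{L^2})$. Hence $\|U\|_{L^2(B(x,\varrho))}\leq CS$.

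The same argument applies to interior balls. So $U$ satisfies a weak reverse H\"older inequality with exponents $2$ and $2d/(d+2)$. Gehring's lemma \cite[Chapter~V]{Gia83} raises the first exponent, and the second may be lowered to $1$ \cite{IN85}.
\end{proof}

A null solution can be reproduced locally from \emph{bounded} data. This will let us apply \eqref{eqn:T} to it for every admissible $(p,s)$.

\begin{lem}\label{lem:source}
There is a $c_0\in(0,1)$ with the following property. Let $x\in\partial\Omega$, let $r<r_\Omega$, and let $U$ be null in $B(x,2r)$. Then there is an $H$, supported in $E=\Omega\cap B(x,2r)\setminus B(x,c_0r)$, such that
\[|H|\leq C\M(U;x,r),\qquad TH=U\text{ in }B(x,c_0r).\]
\end{lem}

\begin{proof}
Let $\varrho=r/K_0$ and $c_0=1/(2K_0^2)$, and let $D$, $D'$ be the annuli above. Let $\zeta\in C_0^\infty(B(x,2\varrho))$ be a standard cutoff equal to $1$ on $B(x,\varrho)$. Given $\Phi\in L^2(\Omega)$ supported in $B(x,c_0r)$, let $V=\nabla^mv=T^*\Phi$. Subtract from $u$ and $v$ the polynomials given by \eqref{eqn:poincare}.

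We have $\langle\Phi,U\rangle=\langle V,\A\nabla^m(\zeta u)\rangle$ and $\langle\nabla^m(\zeta v),\A U\rangle=0$. Therefore
\[\langle\Phi,U\rangle=\langle V,\A(\nabla^m(\zeta u)-\zeta U)\rangle-\langle\nabla^m(\zeta v)-\zeta V,\A U\rangle.\]
Both integrands are supported in $D$. By \eqref{eqn:poincare}, and by Lemma~\ref{lem:RH} applied to $V$ on small balls covering $D'$,
\[|\langle\Phi,U\rangle|\leq C\|U\|_{L^2(D')}\|V\|_{L^2(D')}\leq C\M(U;x,r)\|T^*\Phi\|_{L^1(E)}.\]
The Hahn--Banach theorem gives an $H\in L^\infty(E)$, with the stated bound, such that $\langle\Phi,U\rangle=\langle T^*\Phi,H\rangle=\langle\Phi,TH\rangle$ for all such $\Phi$.
\end{proof}

\section{Energy solutions and the range of well posedness}\label{sec:range}

Theorem~\ref{thm:range} follows from Lemma~\ref{lem:compatible} and Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient} below. Lemma~\ref{lem:necessary} is applied to both $T$ and $T^*$.

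\subsection{Iteration}

We have the trivial bound
\begin{equation}\label{eqn:trivial}
\Theta_p(x,r,\theta)\leq C\theta^{-d/2}.
\end{equation}
If $Y\subset\Delta(x,r)$ is $\theta\theta'r$-separated, choose a maximal $\theta r$-separated subset $Y'\subset Y$. The sets $\Delta(y,\theta r)$, $y\in Y'$, cover $Y$, and $B(y,2\theta r)\subset B(x,2r)$. Thus
\begin{equation}\label{eqn:sub}
\Theta_p(x,r,\theta\theta')\leq\Theta_p(x,r,\theta)\sup_{y\in\Delta(x,r)}\Theta_p(y,\theta r,\theta').
\end{equation}

\begin{lem}\label{lem:iterate}
Let $0<\theta_0\leq1/2$ and $0<r_0\leq r_\Omega$, with $r_0=\infty$ if $r_\Omega=\infty$. Suppose that for each $x\in\partial\Omega$ and $r<r_0$ there is a $\theta\in[\theta_0,1/2]$ with $\Theta_p(x,r,\theta)\leq\frac12\theta^{s-1}$. Then \eqref{eqn:growth} holds for some $\kappa<1-s$.
\end{lem}

\begin{proof}
Choose $\kappa\in(0,1-s)$ with $\frac12\theta^{s-1}\leq\theta^{-\kappa}$ on $[\theta_0,1/2]$. By \eqref{eqn:trivial}, there is a $K$ with $\Theta_p(x,r,\vartheta)\leq K\vartheta^{-\kappa}$ for $\vartheta\geq\theta_0/2$.

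Suppose that $n\geq1$ and that this bound holds for all $x$, all $r<r_0$ and all $\vartheta\geq2^{-n}\theta_0$. If $2^{-n-1}\theta_0\leq\vartheta<2^{-n}\theta_0$, then \eqref{eqn:sub} gives $\Theta_p(x,r,\vartheta)\leq\theta^{-\kappa}K(\vartheta/\theta)^{-\kappa}=K\vartheta^{-\kappa}$. By induction the bound holds for all $\vartheta$. Radii $r_0\leq r<r_\Omega$ are covered by one more use of \eqref{eqn:sub} and \eqref{eqn:trivial}.
\end{proof}

\subsection{Necessity of the growth condition}

\begin{lem}\label{lem:necessary}
Suppose that \eqref{eqn:T} holds for all $H\in L^2(\Omega)$. Then \eqref{eqn:growth} holds for some $\kappa<1-s$. Both $\kappa$ and $K$ depend only on $C_0$ and the standard parameters.
\end{lem}

\begin{proof}
Here $C$ may depend on $C_0$. Let $U$ be null in $B(x,2r)$. Set
\[e(y,t)=t^a\|U\|_{L^2(B(y,2t))},\qquad E(t)=\sup_Y\|(e(y,t))_{y\in Y}\|_{\ell^p},\]
where $Y$ ranges over the $t$-separated subsets of $\Delta(x,r)$. Normalize $U$ so that $e(x,r)=1$. Then $\theta^{1-s}\Theta_p(x,r,\theta)$ is the supremum of $E(\theta r)$ over all such $U$. By Lemma~\ref{lem:iterate}, it suffices to find one $\theta$, independent of $U$, $x$ and $r$, with $E(\theta r)\leq1/2$.

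Lemma~\ref{lem:source}, \eqref{eqn:L1} and \eqref{eqn:T} give $\|\1_{B(z,c_0r/8)}U\|_{p,s}\leq Ce(z,r/8)\leq C$ for every $z\in\Delta(x,7r/4)$. Boundedly many of these balls, with boundedly many Whitney cubes of side comparable to $r$, cover $\Omega\cap B(x,3r/2)$. Hence $U'=\1_{B(x,3r/2)}U$ satisfies $\|U'\|_{p,s}\leq C$.

Let $t\leq r/8$ and $y\in\Delta(x,r)$. By Lemma~\ref{lem:RH} and \eqref{eqn:L1:tau},
\begin{equation}\label{eqn:reverse}
e(y,t)\leq Ct^{a-d/2}\|U\|_{L^1(B(y,4t))}\leq C\|(\delta/t)^\tau\1_{B(y,4t)}U\|_{p,s}.
\end{equation}
If $Y$ is $t$-separated, each Whitney cube meets boundedly many of the balls $B(y,4t)$. So $E(t)\leq C\|(\delta/t)^\tau\1_{\{\delta<4t\}}U'\|_{p,s}$. Summing a geometric series, and using \eqref{eqn:trivial} for $j=1,2$, we find that
\begin{equation}\label{eqn:sum}
\sup_{t\leq r/2}E(t)+\|(E(2^{-j}r))_{j\geq1}\|_{\ell^p}\leq C.
\end{equation}
In particular $\Theta_p\leq C\theta^{s-1}$ at all points and scales. The argument for \eqref{eqn:sub} then gives $E(t')\leq CE(t)$ for $t'\leq t/2$. If $p<\infty$, then \eqref{eqn:sum} yields $JE(2^{-J}r)^p\leq C$, and we take $J$ large.

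Suppose that $p=\infty$. Fix $y\in\Delta(x,r)$ and let $t_j=2^{-j}r$. For $1\leq j\leq J$, let $H_j$ be given by Lemma~\ref{lem:source} in $B(y,2t_j)$. By \eqref{eqn:sum}, $|H_j|\leq Ct_j^{s-1}\1_{B(y,2t_j)}$. Since $s<1$, it follows that $\sum_j|H_j|\leq C\delta^{s-1}$. Thus $\|\sum_jH_j\|_{\infty,s}\leq C$, independently of $J$.

On the other hand, $T\sum_jH_j=JU$ in $B(y,c_0t_J)$. By \eqref{eqn:T} and \eqref{eqn:reverse}, $e(y,c_0t_J/4)\leq C/J$. Again we take $J$ large.
\end{proof}

\subsection{Sufficiency of the growth condition}

\begin{lem}\label{lem:sufficient}
Suppose that \eqref{eqn:growth} holds for $\A$ and $p$ with an exponent less than $1-s$, and for $\A^*$ and $p'$ with an exponent less than $1-s'$. Then \eqref{eqn:T} holds, with $C_0$ depending only on these two bounds and the standard parameters.
\end{lem}

\begin{proof}
Here $C$ may depend on the two bounds. Choose $\gamma>0$ so that the two exponents are at most $1-s-2\gamma$ and $1-s'-2\gamma$.

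Let $I$ be a cube of side $\ell\leq\diam\Omega$ with $\dist(I,\partial\Omega)\leq C\ell$. We claim that if $U$ is null in $2I$, then
\begin{equation}\label{eqn:local}
\|(\ell/\delta)^\gamma\1_IU\|_{p,s}\leq C\ell^a\|U\|_{L^2(2I)}.
\end{equation}
On the part of $I$ where $\delta\geq c\ell$, this follows from \eqref{eqn:whitney}. The rest is covered by boundedly many balls $B(x,r/4)$ with $x\in\partial\Omega$, $r\approx\ell$, $r<r_\Omega$ and $B(x,2r)\subset2I$.

For $t=2^{-j}r$, $j\geq2$, let $Y$ be a maximal $t$-separated subset of $\Delta(x,r)$. The balls $B(y,2t)$, $y\in Y$, cover $B(x,r/4)\cap\{t/2\leq\delta<t\}$. The quasi-norm of $U$ on this set is therefore at most
\[Ct^{a+d/2}\|(\M(U;y,t))_{y\in Y}\|_{\ell^p}\leq C(t/r)^{2\gamma}r^a\|U\|_{L^2(2I)}.\]
Summing over $j$ proves \eqref{eqn:local}. The same bound holds for $\A^*$, with $(p',s',-a)$ in place of $(p,s,a)$.

Now let $I$, $J$ be two such cubes of side $\ell$ with $2I\cap2J=\emptyset$. If $\Phi$ is supported in $2I$, then $T^*\Phi$ is null for $\A^*$ in $2J$. By \eqref{eqn:dual} and the adjoint form of \eqref{eqn:local},
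\[|\langle\Phi,T(\1_JH)\rangle|=|\langle T^*\Phi,\1_JH\rangle|\leq C\ell^{-a}\|\Phi\|_{L^2}\|(\delta/\ell)^\gamma\1_JH\|_{p,s}.\]
This bounds $T(\1_JH)$ in $L^2(2I)$. As that array is null in $2I$, \eqref{eqn:local} gives
\begin{equation}\label{eqn:pair}
\|(\ell/\delta)^\gamma\1_IT(\1_JH)\|_{p,s}\leq C\|(\delta/\ell)^\gamma\1_JH\|_{p,s}.
\end{equation}

Let $H\in L^2(\Omega)$ be compactly supported, and let $\widehat I$ denote the dyadic parent of $I$. Telescoping over the ancestors of each Whitney cube, we have
\[TH=\sum_{Q\in\G}\1_QT(\1_{5Q}H)+\sum_I\1_IT(\1_{5\widehat I\setminus5I}H).\]
The second sum is over the dyadic cubes that contain a Whitney cube. Its terms vanish if $\ell(I)>\diam\Omega$. The first sum is controlled by \eqref{eqn:whitney} and the $L^2$ bound on $T$.

In the second sum, $5\widehat I\setminus5I$ is a union of boundedly many dyadic cubes $J$ to which \eqref{eqn:pair} applies. Let $T_jH$ be the sum of the terms with $\ell(I)=2^j$. Each Whitney cube meets boundedly many of the corresponding cubes $I$ and $J$, and $\delta\leq C2^j$ on all of them. So $T_jH$ is supported in $\{\delta\leq C2^j\}$, and
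\[\|(2^j/\delta)^\gamma T_jH\|_{p,s}\leq C\|(\delta/2^j)^\gamma\1_{\{\delta\leq C2^j\}}H\|_{p,s}.\]
Let $\chi_i=\1_{\{2^i\leq\delta<2^{i+1}\}}$ and $\rho=\min(p,1)$. Then
\[\Bigl\|\chi_l\sum_jT_jH\Bigr\|_{p,s}^\rho\leq C\sum_{i,j}2^{-\gamma\rho(|l-j|+|j-i|)}\|\chi_iH\|_{p,s}^\rho.\]
Young's inequality in $\ell^{p/\rho}(\mathbb Z)$ completes the proof.
\end{proof}

\section{Perturbations that are small on average over scales}\label{sec:log}

\subsection{Proof of Theorem~\ref{thm:log}}

By Lemma~\ref{lem:necessary}, $\A$ satisfies \eqref{eqn:growth} with some $\kappa<1-s$ and $K\geq1$. Fix $\kappa<\kappa_1<\kappa_2<1-s$. We show that if $\varepsilon$ is small, then $\B$ satisfies \eqref{eqn:growth} with exponent $\kappa_2$. The same argument applies to the adjoints, and Lemmas~\ref{lem:sufficient} and~\ref{lem:compatible} then give the theorem.

\emph{One scale.} Let $\omega(x,r)=r^{-d}\int_{\Omega\cap B(x,2r)}|\A-\B|$. Let $U$ be null for $\B$ in $B(x,2r)$, and set $V=T_\A(\1_{B(x,3r/2)}(\A-\B)U)$. By Lemma~\ref{lem:RH} and H\"older's inequality,
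\[\|V\|_{L^2}\leq C\omega(x,r)^\alpha\|U\|_{L^2(B(x,2r))},\qquad\alpha=1/2-1/q.\]
Moreover, $U-V$ is null for $\A$ in $B(x,3r/2)$. Cover $\Delta(x,r)$ by boundedly many sets $\Delta(z,r/4)$ with $z\in\Delta(x,r)$, and apply \eqref{eqn:growth} to $U-V$ in each $B(z,r/2)$. Estimating $V$ trivially, we obtain for $\theta\leq1/8$ that
\[\Theta^\B_p(x,r,\theta)\leq CK\theta^{-\kappa}+C\theta^{-d/2}\omega(x,r)^\alpha.\]
Choose first $\theta$ and then $\omega_0>0$ so small that
\[\Theta^\B_p(x,r,\theta)\leq\theta^{-\kappa_1}\ \text{ if }\omega(x,r)\leq\omega_0,\qquad\Theta^\B_p(x,r,\theta)\leq\theta^{-d}\ \text{ always}.\]

\emph{Many scales.} Let $r_j=\theta^jr$. By \eqref{eqn:sub},
\[\Theta^\B_p(x,r,\theta^J)\leq\sup\prod_{j=0}^{J-1}\Theta^\B_p(x_j,r_j,\theta),\]
where the supremum is over chains with $x_0=x$ and $x_{j+1}\in\Delta(x_j,r_j)$. Fix a chain and let $z=x_{J-1}$. Then $B(x_j,2r_j)\subset B(z,4r_j)$. If $n$ is the number of $j<J$ with $\omega(x_j,r_j)>\omega_0$, then \eqref{eqn:log} gives
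\begin{align*}
n\omega_0\leq\sum_{j<J}\omega(x_j,r_j)&\leq C+C\int_{\Omega\cap\{r_J<|y-z|<4r\}}\frac{|\A-\B|}{|y-z|^d}\,dy\\
&\leq C\varepsilon J\log(1/\theta)+C(1+\beta).
\end{align*}
Choose $\varepsilon$ so that $dC\varepsilon\log(1/\theta)\leq(\kappa_2-\kappa_1)\omega_0$. This choice does not involve $\beta$. The product is at most
\[\theta^{-\kappa_1J-dn}\leq\theta^{-dC(1+\beta)/\omega_0}\,\theta^{-\kappa_2J}.\]
Ratios other than powers of $\theta$ are covered by \eqref{eqn:sub} and \eqref{eqn:trivial}. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(a)}

We use the classical boundary regularity for coercive forms with constant coefficients \cite{Nir55,Agm65}. If $U$ is null for $\A$ or $\A^*$ in $B(x,2r)$, $x\in\partial\R^d_+$, then $U$ is smooth up to the flat boundary, and
\begin{equation}\label{eqn:smooth}
|U|+r|\nabla U|\leq C\M(U;x,r)\quad\text{in }\Omega\cap B(x,3r/2).
\end{equation}
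Hence $\kappa_p(\A)=\kappa_p(\A^*)=0$ for all $p$. The first assertion follows from Theorem~\ref{thm:range}, and the ``if'' part from Theorem~\ref{thm:log}. Assume from now on that $\|\mu\|_{\log}>0$.

\emph{The kernel.} Let $\mathbb V$ be the space of constant arrays that are null for $\A$. It is nontrivial. In the Dirichlet case it contains $\nabla^m(y_d^m\xi)$ for $\xi\in\mathbb C^N$. In the Neumann case it is defined by only $N$ linear conditions, because $\int_\Omega\partial^\alpha\varphi=0$ unless $\alpha=(0,\dots,0,m)$. If $U$ is null near $0$, then dilation and \eqref{eqn:smooth} show that $U(0)\in\mathbb V$.

By \eqref{eqn:smooth} there is a matrix function $\kk$, with range in $\mathbb V$, such that
\[(TH)(0)=\int_\Omega\kk(y)H(y)\,dy\]
for all $H\in L^2(\Omega)$ that vanish near $0$. It is homogeneous of degree $-d$. Away from $0$, each column of $\kk^*$ is a weak limit of arrays $T^*(\xi\1_{B(0,t)})/|\Omega\cap B(0,t)|$ as $t\to0$, and so is null for $\A^*$. Thus $|\kk(y)|\leq C|y|^{-d}$, and $\kk$ is real analytic in $\Omega$.

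Lemma~\ref{lem:source}, applied to a nonzero element of $\mathbb V$, shows that $\kk\not\equiv0$. So $|\kk|>0$ almost everywhere. Here and below $|\kk|$ is the Hilbert--Schmidt norm.

\emph{The perturbation.} There are a $c_1>0$ and annuli $D=\Omega\cap\{r<|y-x|<R\}$, $x\in\partial\Omega$, with $R/r$ arbitrarily large and $\int_D\mu\,|y-x|^{-d}\,dy\geq c_1\log(R/r)$. Since $|\kk|$ is homogeneous and positive almost everywhere, there is a $c_2>0$ such that all of these annuli satisfy
\[\int_D\mu(y)|\kk(y-x)|\,dy\geq3c_2\log(R/r).\]
Let $E=D\cap\{y_d\geq\eta|y-x|\}$, where $\eta>0$ is so small that $\int_{D\setminus E}|\kk(y-x)|\,dy\leq\frac12c_2\log(R/r)$. Each $E$ is relatively compact in $\Omega$, and so $\int_E|\kk(y-z)|\,dy$ is bounded uniformly in $z\in\partial\Omega$. We may therefore choose annuli $D_n$ successively, with $R_n/r_n\to\infty$ and
\[\int_{E_1\cup\dots\cup E_{n-1}}|\kk(y-x_n)|\,dy\leq\tfrac12c_2\log(R_n/r_n).\]
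Let $\bb(y)=-\mu(y)\kk(y-x_n)^*/|\kk(y-x_n)|$ on $E_n\setminus\bigcup_{j<n}E_j$, and let $\bb=0$ off $\bigcup_nE_n$. Then $|\bb|\leq\mu$, and
\begin{equation}\label{eqn:trace}
-\re\int_{D_n}\tr\bigl(\kk(y-x_n)\bb(y)\bigr)\,dy\geq c_2\log(R_n/r_n).
\end{equation}
Set $\B=\A+\epsilon\bb$. This is elliptic if $\epsilon>0$ is small.

\emph{Growth of solutions.} Fix $n$, and translate and dilate so that $x_n=0$ and $R_n=1$. Let $O_i=\Omega\cap B(0,2^{-i})$ and $|U|_i=(\fint_{O_i}|U|^2)^{1/2}$. For $\xi\in\mathbb V$, solve
\[U=\xi-\epsilon T(\1_{O_0}\bb U)\]
in $L^2(O_0)$ by a Neumann series. Then $U$ is null for $\B$ in $B(0,1)$.

Let $H_i=\1_{O_i\setminus O_{i+1}}\bb U$. Define $\xi_0=\xi$ and $\xi_{i+1}=\xi_i-\epsilon(TH_i)(0)\in\mathbb V$. Then
\[U-\xi_i=-\epsilon T(\1_{O_i}\bb U)-\epsilon\sum_{j<i}\bigl(TH_j-(TH_j)(0)\bigr).\]
By \eqref{eqn:smooth} and the $L^2$ bound on $T$,
\[|U-\xi_i|_i\leq C\epsilon\sum_{j\leq i}2^{j-i}|U|_j,\qquad|\xi_{i+1}-\xi_i|\leq C\epsilon|U|_i.\]
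Suppose that $|U|_j\leq2|\xi_j|$ for all $j<i$. If $\epsilon$ is small, the second bound gives $|\xi_j|\leq(4/3)^{i-j}|\xi_i|$. The first then gives $|U-\xi_i|_i\leq C\epsilon|\xi_i|$, and so $|U|_i\leq2|\xi_i|$. By induction these estimates hold for all $i$.

It follows that the linear maps $S_i:\xi\mapsto\xi_i$ are invertible on $\mathbb V$, and that
\[S_{i+1}S_i^{-1}=I-\epsilon\Bigl(\int_{O_i\setminus O_{i+1}}\kk\bb\Bigr)\Big|_{\mathbb V}+O(\epsilon^2).\]
Restriction to $\mathbb V$ does not change the trace, because the range of $\kk$ lies in $\mathbb V$. Choose $J$ with $2^{-J}\approx r_n/R_n$. By \eqref{eqn:trace},
\[\log|\det S_J|\geq(c_2\epsilon\log2-C\epsilon^2)J-C.\]
Fix $\epsilon$ small, independently of $n$. Then there is a $\sigma>0$, also independent of $n$, such that $|\xi_J|\geq c2^{\sigma J}$ for some unit vector $\xi$. For this $\xi$ we have $|U|_0\leq2$ and $|U|_J\geq c2^{\sigma J}$.

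Take $Y=\{x_n\}$ in the definition of $\Theta_p$ and let $n\to\infty$. We obtain $\kappa_p(\B)\geq\sigma-(d-1)/p$. By Theorem~\ref{thm:range}, the problem for $\B$ is not compatibly well posed if $1-s+(d-1)/p\leq\sigma$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(b)}

Let $\Omega=\{z\in\mathbb C:0<\arg z<3\pi/2\}$.

\emph{Well posedness.} A solution with $H=0$ is harmonic and satisfies $|\nabla u|\leq C\delta^{s-1}$. It therefore vanishes continuously on $\partial\Omega$, and $|u|\leq C|z|^s$. Its Fourier coefficients in $\arg z$ are combinations of $|z|^{\pm2j/3}$, and so $u=0$.

The map $z\mapsto z^{2/3}$ gives the Green function $G$ explicitly. For $|z|<|w|$,
\[G(z,w)=\sum_{j\geq1}\frac1{\pi j}\Bigl(\frac{|z|}{|w|}\Bigr)^{2j/3}\sin\frac{2j\arg z}3\,\sin\frac{2j\arg w}3.\]
Let $G_1$ be the first term, regarded as a function on all of $\Omega\times\Omega$. For compactly supported $H$, the array $U=TH-\int\nabla_z\nabla_wG_1(\cdot,w)H(w)\,dw$ satisfies $U\in\U$ and $U-H\in\F$. The kernel of $H\mapsto U$ obeys
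\[|\nabla_z\nabla_w(G-G_1)|\leq\begin{cases}C|z-w|^{-2},&|w|\geq|z|/2,\\C|z|^{-1/3}|w|^{-5/3},&|w|\leq|z|/2.\end{cases}\]

Let $\|H\|_{\infty,s}=1$ and $z\in Q\in\G$. The contribution of $\1_{5Q}H$ is at most $C\|H\|_{L^2(5Q)}$ in $L^2(Q)$. By \eqref{eqn:L1}, the contribution of the rest of $H$ at $z$ is at most
\[C\sum_{2^i\geq\ell(Q)}2^{i(s-1)}+C|z|^{-1/3}\sum_{2^i\leq|z|}2^{i(s-2/3)}\leq C\ell(Q)^{s-1}.\]
So $\|U\|_{\infty,s}\leq C$, and Lemma~\ref{lem:compatible}(a) gives existence for all data.

\emph{The perturbation.} Ellipticity is conformally invariant, so we may work in the upper half plane with the variable $\zeta=z^{2/3}=x+iy$. Let
\[h(\zeta)=\frac{\zeta^3}{\zeta^2+1},\qquad\text{so that}\qquad h'(\zeta)=\frac{\zeta^2(\zeta^2+3)}{(\zeta^2+1)^2}.\]
Choose real functions $u_1$, $v_1$, smooth on the closed half plane, with $v_1+iu_1=h$ outside $R=[-1,1]\times[1/2,2]$. The Jacobian $\mathcal J=\partial_xv_1\partial_yu_1-\partial_yv_1\partial_xu_1$ is positive in $\R^2_+\setminus R$. It is bounded away from zero on $\{1/4\leq y\leq3\}\setminus R$.

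Let $g\in C_0^\infty((1/4,3))$ satisfy $\1_{[1/2,2]}\leq g\leq1$. Let $f\in C_0^\infty(\R)$ have $f'$ very large on $[-1,1]$ and only slightly negative elsewhere. Then $v_2=f(x)g(y)$ satisfies $\mathcal J+\partial_xv_2>0$ in $\R^2_+$. Let $u_2\in C_0^\infty(\R^2_+)$ be real and equal to $y$ near the support of $v_2$.

Set $u=u_1+iu_2$, $v=v_1+iv_2$ and $F=(-\partial_yv,\partial_xv)$. Then $\Div F=0$, $F=\nabla u$ outside a compact subset of $\R^2_+$, and
\[\re(\overline{\nabla u}\cdot F)=\mathcal J+\partial_xv_2>0.\]
Write $e=\nabla u/|\nabla u|$ and $F/|\nabla u|=\sigma e+e'$ with $e'\perp e$, so that $\re\sigma>0$. The matrix $\B=\sigma I+e'e^*-e(e')^*$ is continuous and equals $I$ outside that compact set. Its Hermitian part is $(\re\sigma)I$, so it is elliptic, and $\B\nabla u=F$.

Thus $u$ is a nonzero solution with zero Dirichlet data. In the sector, $|\nabla u|\leq C\min(|z|,|z|^{-1/3})\leq C\delta^{s-1}$. Hence uniqueness fails for $\B$. \qed

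\section{Perturbation without compatibility}\label{sec:weak}

Here we prove Theorem~\ref{thm:weak}. Write $X=L^{p,s}_{av}(\Omega)$, and let $\|\cdot\|$ be the quasi-norm in $X$ or $X\times X$. For pairs $W,W'\in X\times X$, write $W\equiv W'$ if $W-W'\in\U\times\F$. Let $[W]=\inf\{\|W'\|:W'\equiv W\}$. The problem \eqref{eqn:problem} then reads $(U,\A U)\equiv(0,H)$.

Observe that $(F,H)=(F,\A F)+(0,H-\A F)$. So if the problem for $\A$ is well posed with constant $C_0\geq1$, then every $W$ is equivalent to exactly one pair $(U,\A U)$, and
\begin{equation}\label{eqn:apriori}
\|U\|\leq CC_0[(U,\A U)]\quad\text{for all }U\in X.
\end{equation}

We will use two further facts. First, suppose that $E_Q$ is supported in $2Q$ and $\|E_Q\|_{L^2}\leq\|f\|_{L^2(2Q)}$ for each $Q\in\G_k$. Bounded overlap and \eqref{eqn:whitney} give
\begin{equation}\label{eqn:overlap}
\Bigl\|\sum_{Q\in\G_k}|E_Q|\Bigr\|\leq C\|f\|,
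\end{equation}
with $C$ independent of $k$. By \eqref{eqn:L1} the sum then converges in $L^1_{loc}(\overline\Omega)$. Second, we have the Caccioppoli inequality \cite[Corollary~22]{Bar16}: if $L_\A w=\Div_mH$ in $2Q$, then
\begin{equation}\label{eqn:caccioppoli}
\|\nabla^mw\|_{L^2(Q)}\leq C\ell(Q)^{-m}\|w\|_{L^2(2Q)}+C\|H\|_{L^2(2Q)}.
\end{equation}

\subsection{Reduction to smoother data}

\begin{lem}\label{lem:smoothing}
Every $W\in X\times X$ satisfies $W\equiv(U,\B U)+W^\sharp$ for some $U$ and $W^\sharp$ with $\|U\|+\|W^\sharp\|+\|\delta\nabla W^\sharp\|\leq C\|W\|$.
\end{lem}

\begin{proof}
We may assume that $W=(0,H)$. Fix $Q\in\G$, and rescale so that $\ell(Q)=1$. Let $w\in\mathring W^2_m(2Q)$ solve $L_\B w=\Div_m(\1_QH)$, and set $\Sigma=\B\nabla^mw-\1_QH$. Let $\zeta\in C^\infty_0(2Q)$ equal $1$ on $Q$. Put
\[U_Q=\zeta\nabla^mw,\qquad F_Q=\nabla^m(\zeta w)-U_Q\in\mathring W^2_1(2Q).\]
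For smooth $\varphi$ and any polynomial $P$ of degree less than $m$,
\begin{align*}
|\langle\nabla^m\varphi,\zeta\Sigma\rangle|&=|\langle\zeta\nabla^m(\varphi-P)-\nabla^m(\zeta(\varphi-P)),\Sigma\rangle|\\
&\leq C\|H\|_{L^2(Q)}\|\varphi-P\|_{W^2_{m-1}(2Q)}.
\end{align*}
Ne\v cas's inequality \cite{Nec12} states that $\|f\|_{L^2(2Q)}\leq C\|\nabla f\|_{\mathring W^2_1(2Q)^*}$ if $f$ has mean zero. So for suitable $P$, the last factor is at most $C\|\nabla^m\varphi\|_{\mathring W^2_1(2Q)^*}$. By the Hahn--Banach theorem there is an $H_Q\in\mathring W^2_1(2Q)$ with $\zeta\Sigma+H_Q\in\F$ and
\[\|U_Q\|_{L^2}+\|F_Q\|_{W^2_1}+\|H_Q\|_{W^2_1}\leq C\|H\|_{L^2(Q)}.\]
Now $(U_Q,\B U_Q)+(F_Q,H_Q)-(0,\1_QH)=(\nabla^m(\zeta w),\zeta\Sigma+H_Q)\equiv0$. Sum over $Q$ using \eqref{eqn:overlap}.
\end{proof}

\subsection{Correctors}

\begin{lem}\label{lem:corrector}
Suppose that \eqref{eqn:weak} holds on $\G_k$, with $k$ large enough. For each $U\in X$ there is a $\widetilde U$ such that
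\begin{gather}
\|\widetilde U\|\leq C\|U\|,\qquad\|U\|\leq C\|\widetilde U\|+C[(U,\A U)],\label{eqn:recover}\\
[(\widetilde U,\B\widetilde U)-W]\leq C[(U,\A U)-W]+C\varepsilon\|U\|+C2^{-k}\|\delta\nabla W\|\label{eqn:transfer}
\end{gather}
for every $W\in X\times X$ with $\|\delta\nabla W\|<\infty$. The constants do not depend on $k$.
\end{lem}

\begin{proof}
We may assume that $\varepsilon\leq2\Lambda$. For $Q\in\G_k$, let $w_Q\in\mathring W^2_m(2Q)$ solve $L_\B w_Q=\Div_m(\1_Q(\A-\B)U)$. Set
\[\Sigma_Q=\B\nabla^mw_Q-\1_Q(\A-\B)U,\qquad w=\sum_Qw_Q,\qquad\widetilde U=U+\nabla^mw.\]
Then $\nabla^mw\in\U$ and $\B\widetilde U-\A U=\sum_Q\Sigma_Q$. By \eqref{eqn:overlap} and the Poincar\'e inequality, $\|\widetilde U\|\leq C\|U\|$ and $\|\delta^{-m}w\|\leq C2^{-k}\|U\|$.

If $(U,\A U)\equiv(F,H)$, then $L_\A w=\Div_m(\A\widetilde U-H)$ in $\Omega$. Applying \eqref{eqn:caccioppoli} on the cubes of $\G$ gives
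\[\|U-\widetilde U\|\leq C2^{-k}\|U\|+C\|\widetilde U\|+C\|H\|.\]
For large $k$ this proves \eqref{eqn:recover}.

Now suppose that $(U,\A U)\equiv(F,H)=W+W'$. Let $(F_0,H_0)$ be the average of $W$ over $2Q$. Then
\[\omega_Q:=\|(F-F_0,H-H_0)\|_{L^2(2Q)}\leq C2^{-k}\|\delta\nabla W\|_{L^2(2Q)}+\|W'\|_{L^2(2Q)}.\]
Constant arrays are $m$th gradients and are divergence free. So in $2Q$ we have $U-(F-F_0)=\nabla^mg$, where $L_\A g=\Div_m(H-H_0-\A(F-F_0))$. Subtract from $g$ the solution of this equation in $\mathring W^2_m(2Q)$. We obtain a function $u$ with $L_\A u=0$ and $\|U-\nabla^mu\|_{L^2(2Q)}\leq C\omega_Q$.

Given a smooth $\varphi$, let $v\in\varphi+\mathring W^2_m(2Q)$ solve $L_{\B^*}v=0$. The equations for $w_Q$ and for $v$ give
\[\langle\nabla^m\varphi,\Sigma_Q\rangle_{2Q}=\langle\nabla^mv,\Sigma_Q\rangle_{2Q}=-\langle\nabla^mv,(\A-\B)U\rangle_Q.\]
By \eqref{eqn:weak}, this has modulus at most $C(\varepsilon\|U\|_{L^2(2Q)}+\omega_Q)\|\nabla^m\varphi\|_{L^2(2Q)}$. Hence there is an $E_Q\in L^2(2Q)$ with $\Sigma_Q-E_Q\in\F$ and $\|E_Q\|_{L^2}\leq C(\varepsilon\|U\|_{L^2(2Q)}+\omega_Q)$. Therefore
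\[(\widetilde U,\B\widetilde U)-W\equiv W'+\Bigl(0,\sum_QE_Q\Bigr).\]
Apply \eqref{eqn:overlap} and take the infimum over $W'$ to obtain \eqref{eqn:transfer}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}

Given $W$, use Lemma~\ref{lem:smoothing} to write $W\equiv(U_1,\B U_1)+W^\sharp$. Then solve $(U_2,\A U_2)\equiv W^\sharp$, and set $U=U_1+\widetilde U_2$. By \eqref{eqn:apriori} and Lemma~\ref{lem:corrector},
\[\|U\|\leq CC_0\|W\|,\qquad[(U,\B U)-W]\leq C(\varepsilon C_0+2^{-k})\|W\|\leq\tfrac14\|W\|\]
if $k_0$ and $C_1$ are large. The error thus has a representative of quasi-norm at most $\frac12\|W\|$. Repeat the construction on that representative, and sum the resulting series. We obtain an exact solution of $(U,\B U)\equiv W$ with $\|U\|\leq CC_0\|W\|$.

For uniqueness, suppose that $(U,\B U)\equiv0$. The hypothesis \eqref{eqn:weak} is symmetric in $\A$ and $\B$, so Lemma~\ref{lem:corrector} applies with their roles exchanged. With \eqref{eqn:apriori} it gives
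\[\|U\|\leq C\|\widetilde U\|\leq CC_0[(\widetilde U,\A\widetilde U)]\leq CC_0\varepsilon\|U\|.\]
Hence $U=0$ if $C_1$ is large. \qed

\section{Blow-ups}\label{sec:blowup}

\subsection{H-convergence}

Let $\A_n$ be uniformly elliptic on $\R^d$, and let $\A_\infty$ be elliptic on $\R^d$. We say that $\A_n$ \emph{H-converges} to $\A_\infty$ if the following holds along every subsequence, and also for the adjoints. If $O$ is a ball, $u_n\rightharpoonup u$ in $W^2_m(O)$, and $L_{\A_n}u_n=\Div_mH$ in $O$ for a fixed $H\in L^2(O)$, then $\A_n\nabla^mu_n\rightharpoonup\A_\infty\nabla^mu$ in $L^2(O)$.

By \eqref{eqn:caccioppoli} and Rellich's theorem, solutions of a fixed equation with bounded energy in $2Q$ have gradients precompact in $L^2(Q)$. So on a fixed cube, the best constant in \eqref{eqn:weak} for the pair $\A_\infty$, $\A_n$ tends to zero under H-convergence.

The next lemma is the compactness theorem of \cite{MT97,ZKON79}. We include the argument in order to cover systems under a G\aa rding inequality.

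\begin{lem}\label{lem:H}
Every uniformly elliptic sequence $\A_n$ has an H-convergent subsequence.
\end{lem}

\begin{proof}
Let $\mathbb G\subset L^2(\R^d)$ be the closed subspace of $m$th gradients. For $H\in\mathbb G$, let $\Pi_nH=\nabla^mu\in\mathbb G$, where $L_{\A_n}u=\Div_mH$ in $\R^d$. Then
\[\re\langle\Pi_nH,H\rangle_{\R^d}\geq\lambda\|\Pi_nH\|_{L^2}^2\geq\lambda\Lambda^{-2}\|H\|_{L^2}^2.\]
Pass to a subsequence along which $\Pi_n$ and $\A_n\Pi_n$ converge in the weak operator topology. The limit $\Pi$ of $\Pi_n$ is coercive on $\mathbb G$, and hence invertible.

Thus each $U\in\mathbb G$ is the weak limit of the solutions $U_n=\Pi_n\Pi^{-1}U$, whose data do not depend on $n$. Moreover $\A_nU_n\rightharpoonup SU$, where $S:\mathbb G\to L^2$ is bounded and $\re\langle U,SU\rangle_{\R^d}\geq\lambda\|U\|_{L^2}^2$. Construct $S'$ in the same way from $\A_n^*$.

Suppose that $u_n\rightharpoonup u$ in $W^2_m(O)$, that $F_n\rightharpoonup F$ in $L^2(O)$, and that $\Div_mF_n$ is independent of $n$. Testing with $\zeta u_n$, $\zeta\in C_0^\infty(O)$, and using Rellich's theorem shows that $\overline{\nabla^mu_n}\cdot F_n\to\overline{\nabla^mu}\cdot F$ as distributions.

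Let $u_n$ be as in the definition of H-convergence, and let $F$ be a weak limit point of $\A_n\nabla^mu_n$. Let $V\in\mathbb G$, and let $V_n\rightharpoonup V$ be the adjoint solutions constructed above. Passing to the limit in $\overline{V_n}\cdot\A_n\nabla^mu_n=\overline{\A_n^*V_n}\cdot\nabla^mu_n$ gives
\[\overline V\cdot F=\overline{S'V}\cdot\nabla^mu\quad\text{almost everywhere in }O.\]
In particular $\overline V\cdot SU=\overline{S'V}\cdot U$ almost everywhere, for all $U,V\in\mathbb G$.

Take $U$, and then $V$, to be constant on large balls. We find an $\A_\infty\in L^2_{loc}$ with $SU=\A_\infty U$, $S'V=\A_\infty^*V$ and $F=\A_\infty\nabla^mu$. The statement for adjoints is symmetric. Finally, a constant unit array on a ball $O$ extends to an element of $\mathbb G$ of norm at most $C|O|^{1/2}$. Since $S$ is bounded, $\fint_O|\A_\infty|^2\leq C$, and so $\A_\infty$ is bounded.
\end{proof}

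Let $\Omega$ be bounded, let $x_n\in\partial\Omega$, and let $r_n\to0$. Put $\Omega_n=(\Omega-x_n)/r_n$ and $\A_n=\A(x_n+r_n\,\cdot\,)$. By the Arzel\`a--Ascoli theorem and Lemma~\ref{lem:H}, some subsequence has two properties.
\begin{itemize}
\item In suitable coordinates, $\Omega_n$ agrees on larger and larger balls with the domain above a graph. The graphs are uniformly Lipschitz and converge locally uniformly. We let $\Omega_\infty$ be the domain above the limit.
\item $\A_n$ H-converges to some $\A_\infty$.
\end{itemize}
A \emph{blow-up} is any pair $(\Omega_\infty,\A_\infty)$ obtained in this way.

\subsection{Proof of Theorem~\ref{thm:blowup}}

Fix a blow-up, and let $T_n$ be the energy solution operator for $(\Omega_n,\A_n)$. Suppose that $U_n\rightharpoonup U$ in $L^2(O)$, where either $U_n$ is null for $(\Omega_n,\A_n)$ in the ball $O$, or $O=\R^d$ and $U_n=T_nH$ for a fixed $H\in L^2(\R^d)$.

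Then $U=0$ almost everywhere off $\Omega_\infty$. H-convergence on balls inside $\Omega_\infty\cap O$ gives $\A_nU_n\rightharpoonup\A_\infty U$ in $L^2(O)$. In the Dirichlet case, the zero extensions of the functions $u_n$ converge weakly in $W^2_{m,loc}(O)$. Hence $U$ is null for $(\Omega_\infty,\A_\infty)$ in the first case, and solves the limit problem with data $H$ in the second. In the second case, moreover,
\[\lambda\|U\|_{L^2}^2\leq\lim_n\re\langle U_n,H\rangle_{\R^d}=\re\langle U,\A_\infty U\rangle_{\Omega_\infty}.\]

Thus $L^2$ solutions exist for $\A_\infty$. They also exist for $\A_\infty^*$, and so they are unique. Taking $H=\A_\infty\nabla^m\varphi$ for a test function $\varphi$ shows that the blow-up is elliptic in the sense of Section~\ref{sec:dfn}. We have also shown that
\begin{equation}\label{eqn:Tn}
T_nH\rightharpoonup T_\infty H.
\end{equation}

\emph{Necessity.} The bound \eqref{eqn:T} is invariant under translation and dilation, and $\dist(\cdot,\partial\Omega_n)\to\dist(\cdot,\partial\Omega_\infty)$ locally uniformly. By \eqref{eqn:Tn} and Fatou's lemma, $T_\infty$ satisfies \eqref{eqn:T} for all $H$ compactly supported in $\Omega_\infty$. Now apply Lemma~\ref{lem:compatible}.

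\emph{Sufficiency.} We first claim that, for any blow-up and any $\theta<1/2$,
\begin{equation}\label{eqn:usc}
\limsup_n\Theta_p(x_n,r_n,\theta)\leq C\,\Theta^\infty_p(0,1,\theta).
\end{equation}
Here $\Theta_p^\infty$ refers to the blow-up, and $C$ does not depend on $\theta$.

After rescaling, choose nearly extremal $U_n$ and $Y_n$ with $\|U_n\|_{L^2(B(0,2))}=1$. Pass to a subsequence that realizes the limit superior. We may assume that $Y_n$ converges to a $\theta$-separated set $Y\subset\partial\Omega_\infty\cap\overline{B(0,1)}$, and that $U_n$ converges weakly to a null $U$ of norm at most $1$.

By Lemma~\ref{lem:RH} we may also assume that $|U_n|^2\rightharpoonup g$ in $L^{q/2}_{loc}(B(0,2))$. Clearly $g=0$ almost everywhere off $\Omega_\infty$. If $\overline{2Q}\subset\Omega_\infty\cap B(0,2)$, then \eqref{eqn:caccioppoli}, Rellich's theorem and the Poincar\'e inequality give $\int_Qg\leq C\int_{2Q}|U|^2$. So $g\leq C|U|^2$ almost everywhere. If $y_n\to y\in Y$, it follows that $\lim_n\M(U_n;y_n,\theta)\leq C\M(U;y,\theta)$. This proves \eqref{eqn:usc}.

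Now let every blow-up be compatibly well posed, and suppose that $\kappa_p(\A)\geq1-s$. By Lemma~\ref{lem:iterate} there are $x_n\in\partial\Omega$ and $r_n\to0$ with
\[\Theta_p(x_n,r_n,\theta)>\tfrac12\theta^{s-1}\quad\text{for all }\theta\in[1/n,1/2].\]
Pass to a blow-up. By \eqref{eqn:usc}, $\kappa_p(\A_\infty)\geq1-s$, which contradicts Theorem~\ref{thm:range}. Hence $\kappa_p(\A)<1-s$. In the same way $\kappa_{p'}(\A^*)<1-s'$, and Theorem~\ref{thm:range} completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:VMO}}

By Theorem~\ref{thm:log} we may take $\B=\A$. Consider a blow-up. By the oscillation hypothesis, a subsequence of $\A_n$ converges in $L^1_{loc}(\Omega_\infty)$ to a constant $\A_0$. Let $U$ be the $m$th gradient of a test function. By \eqref{eqn:Tn}, $U_n=T_n(\A_\infty U)\rightharpoonup U$, and so $\A_nU_n$ converges weakly to both $\A_\infty U$ and $\A_0U$. Hence $\A_\infty=\A_0$ in $\Omega_\infty$.

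In case (a), $\Omega_\infty$ is a half space, and Theorem~\ref{thm:sharp}(a) applies.

In case (b) we use a theorem of Barton and Mayboroda \cite{BM16}, as stated in \cite[Theorem~1.30]{Bar}. It concerns real symmetric coefficients independent of the vertical variable, in a Lipschitz graph domain. It gives compatible well posedness of both problems in a range containing the one in (b), with $\eta$ depending only on $d$, $\lambda$, $\Lambda$ and the Lipschitz constant.

In both cases Theorem~\ref{thm:blowup} completes the proof. \qed

\end{document}
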